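\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorem in Grushin spaces]{The Serrin--Zou Liouville theorem in Grushin spaces, with applications to the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lane--Emden equation for the Baouendi--Grushin $p$-Laplacian has no nontrivial nonnegative entire solution below the critical Sobolev exponent. No symmetry, boundedness or global integrability is assumed. On the Heisenberg group we obtain the whole subcritical range for circularly symmetric solutions, both for the $p$-sub-Laplacian and for the pure fractional powers of the sub-Laplacian. The proof uses no Kelvin transform. It rests on the fact that the largest symmetric decreasing minorant of a solution with respect to a moving plane is a supersolution.
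\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with nonnegative entire solutions of the degenerate quasilinear equation
\begin{equation}\label{P}
-\Delta_{\alpha,p}u=u^q\quad\mbox{in }\R^m_x\times\R^k_y .
\end{equation}
Here $m,k\ge1$, $\alpha>0$, $p>1$, and the Baouendi--Grushin $p$-Laplacian is
\[
\Delta_{\alpha,p}u=\nabla_\alpha\cdot\big(|\nabla_\alpha u|^{p-2}\nabla_\alpha u\big),\qquad
\nabla_\alpha=(\nabla_x,|x|^\alpha\nabla_y).
\]
The homogeneous dimension is $Q=m+(1+\alpha)k$, and for $p<Q$ the Sobolev exponent is $p^*=pQ/(Q-p)$. For the Euclidean $p$-Laplacian, Serrin and Zou \cite{SZ} proved that there are no positive solutions when $q<p^*-1$. We show that the same is true for \eqref{P}.

\begin{Thm}\label{main}
Let $p>1$, $q>p-1$ and $(Q-p)(q+1)<pQ$. Let $u\ge0$ be a continuous weak solution of \eqref{P} with $\nabla_\alpha u\in L^p_\loc$. Then $u\equiv0$.
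\end{Thm}

The exponent is optimal: for $p<Q$ and $q=p^*-1$, the extremals of the Sobolev inequality give positive solutions \cite{GLT}.

Our next two results concern the Heisenberg group $\bH^n=\mathbb C^n_z\times\R_t$, for which $Q=2n+2$. Let $J$ be the complex structure of $\R^{2n}$, let $\nabla_\bH=\nabla_z+2Jz\,\partial_t$ be the horizontal gradient, and let $\Delta_\bH=\nabla_\bH\cdot\nabla_\bH$. We call $u$ \emph{circular} if $u(e^{i\theta}z,t)=u(z,t)$ for all $\theta\in\R$. Cylindrical functions $u(|z|,t)$ are circular, and for $n\ge2$ they form a smaller class.

\begin{Thm}\label{main2}
Let $p>1$, $q>p-1$ and $(Q-p)(q+1)<pQ$. Let $u\ge0$ be a continuous circular weak solution of
\begin{equation}\label{PH}
-\nabla_\bH\cdot\big(|\nabla_\bH u|^{p-2}\nabla_\bH u\big)=u^q\quad\mbox{in }\bH^n,
\end{equation}
with $\nabla_\bH u\in L^p_\loc$. Then $u\equiv0$.
\end{Thm}

For $0<s<1$, the pure fractional power of the sub-Laplacian, studied by Ferrari and Franchi \cite{FF}, is
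\[
(-\Delta_\bH)^su=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(u-e^{\tau\Delta_\bH}u\big)\frac{d\tau}{\tau^{1+s}}.
\]
It is defined pointwise when $u\in C^2(\bH^n)$ and
\begin{equation}\label{tail}
\int_{\bH^n}|u|\,(1+|z|^4+t^2)^{-\frac{Q+2s}{4}}\,dz\,dt<\infty .
\end{equation}

\begin{Thm}\label{main3}
Let $0<s<1$ and $1<q<\frac{Q+2s}{Q-2s}$. Let $u\in C^2(\bH^n)$ be nonnegative and circular. If $u$ satisfies \eqref{tail} and $(-\Delta_\bH)^su=u^q$ in $\bH^n$, then $u\equiv0$.
\end{Thm}

We stress that Theorem \ref{main} has no symmetry assumption, whereas our method does not remove the one in Theorems \ref{main2} and \ref{main3}.

For the Laplacian, the subcritical Liouville theorem is due to Gidas and Spruck \cite{GS}. For \eqref{P} with $p=2$ it was obtained by Monticelli \cite{Mo} and Yu \cite{Yu}, by the Kelvin transform and moving planes. For \eqref{PH} with $p=2$, Birindelli and Prajapat \cite{BP} treated cylindrical solutions in the same way, and Ma and Ou \cite{MO} treated all solutions by means of a divergence identity. Cinti and Tan \cite{CT} moved planes in an extended half-space to exclude cylindrical solutions for the CR covariant operator of order $1/2$. These proofs depend on conformal covariance, which is lost for $p\ne2$, $p<Q$, and also for $(-\Delta_\bH)^s$. For general $p$, nonexistence is known up to the Serrin exponent $Q(p-1)/(Q-p)$, even for supersolutions; see D'Ambrosio and Mitidieri \cite{DM} and Phuc and Verbitsky \cite{PV}. As far as we know, the range between the Serrin and the Sobolev exponents was open for \eqref{P} with $p\neq 2$, unless one assumes conditions such as finite energy or stability.

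The recent proof of the Lane--Emden conjecture \cite{OAI} avoids conformal covariance. It combines a localized virial identity with an inequality for the Newtonian interaction of pairs of intervals; see \cite{MW,FP} for nonlocal results in $\R^N$. The work closest to ours is that of Zhang, Chen, Wang and Zhong \cite{ZCWZ}, on circular solutions of the semilinear Lane--Emden system in $\bH^n$. We share its general scheme: decay away from the axis, a dilation identity in the horizontal variables, and a one-sided virial inequality in the central variable. There the last step uses the representation by the fundamental solution, which a quasilinear equation does not have.

Let us describe what replaces it. Fix a hyperplane $\{y_j=c\}$ and take the minimum of $u$ over the segments $|y_j-c|\le\tau$. As a function of $\tau$ and of the remaining variables, this is locally a minimum of translates and reflections of $u$, hence a supersolution. It is monotone in $\tau$, so the conservation law for the Hamiltonian survives as an inequality. At $\tau=0$ its Hamiltonian is that of $u$. For a suitable $\tau>0$ its Hamiltonian is almost nonnegative, on average over the position $c$ of the plane. This gives the virial inequality, and it needs no gradient estimate at the points where the equation is both degenerate and nonlinear. (In $\R^N$, a Rellich identity has been combined with truncations along rays by Mitidieri; see the account in \cite[Section 1.1]{ZCWZ}.)

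The rest of the paper has four parts:
\begin{itemize}
\item Section 2 sets up a common framework for the three theorems and collects facts on supersolutions;
\item Section 3 contains the estimates away from the singular set;
\item Section 4 contains the moving plane argument;
\item Section 5 completes the proofs of Theorems \ref{main}, \ref{main2} and \ref{main3}.
\end{itemize}

\section{Preliminary facts on supersolutions}

We treat two cases at once. Points are written $\xi=(X,y)$ with $y\in\R^k$, and $D=(\nabla_X,|x|^\alpha\nabla_y)$.

\begin{itemize}
\item[(Q)] \emph{Quasilinear case.} Here $p>1$, $s=1$, $X=x\in\R^m$, and $\mu=\nu$ is Lebesgue measure.
\item[(F)] \emph{Fractional case.} Here $p=2$, $0<s<1$, $X=(x,\lambda)\in\R^m\times\R$, $d\mu=|\lambda|^{1-2s}dX\,dy$, and $\nu$ is the measure $dx\,dy$ on $\{\lambda=0\}$.
\end{itemize}

For an open set $\Omega$, let $\W(\Omega)$ be the space of continuous functions $v$ with $Dv\in L^p_\loc(\Omega,\mu)$, where $|x|^\alpha\nabla_yv$ means the distribution $\nabla_y(|x|^\alpha v)$. Mollifying first in $y$ and then in $X$, we can approximate $v$ locally uniformly by smooth functions, with convergence of $Dv$ in $L^p_\loc(\mu)$. In case (F) this uses that $|\lambda|^{1-2s}$ is an $A_2$ weight. Hence the usual product, chain and truncation rules hold in $\W$. We write $\|\cdot\|$ for the norm of $L^p(\mu)$.

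\begin{Def}
A nonnegative $v\in\W(\Omega)$ is a supersolution in $\Omega$ if
\begin{equation}\label{weak}
\int|Dv|^{p-2}Dv\cdot D\phi\,d\mu\ \ge\ \int v^q\phi\,d\nu\qquad\mbox{for all }0\le\phi\in C_c^\infty(\Omega).
\end{equation}
A solution is a supersolution in the whole space for which equality always holds and which, in case {\rm(F)}, is even in $\lambda$.
\end{Def}

By approximation, compactly supported functions of $\W(\Omega)$ may be used as test functions. With $Q=m+(1+\alpha)k$, we assume from now on that
\begin{equation}\label{sub}
0<\delta:=\frac1p-\frac1{q+1}<\frac sQ .
\end{equation}
Our results will follow from the next statement.

\begin{Thm}\label{general}
Assume \eqref{sub}. In both cases {\rm(Q)} and {\rm(F)}, the only solution is $u\equiv0$.
\end{Thm}

We set $F(v)=v^{q+1}/(q+1)$ and
\[
\gamma=\frac{sp}{q+1-p},\qquad \sigma=\gamma(q+1)-Q=\frac s\delta-Q>0 .
\]
The energy measure of a solution $u$, and the boxes centred on $\{X=0\}$, are
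\[
dE=|Du|^pd\mu+u^{q+1}d\nu,\qquad
\B_r(\bar y)=\{|X|<r,\ |y-\bar y|<r^{1+\alpha}\},
\]
and we write $\B_r=\B_r(0)$. The function
\begin{equation}\label{scale}
r^\gamma u(rX,\bar y+r^{1+\alpha}y)
\end{equation}
is again a solution, and its energy in $\B_\rho$ is $r^\sigma E(\B_{\rho r}(\bar y))$. Constants $C$ depend only on $m,k,\alpha,p,q,s$. Constants $C_\eps$ may also depend on $\eps$, but never on the solution.

The following facts are standard in nonlinear potential theory (cf.\ \cite[Chapter 3]{HKM}). We include the short proofs.

\begin{Lem}\label{super}
{\rm(i)} Let $v$ be a supersolution in $\Omega$, let $v\le g\in\W(\Omega)$ and $0\le\psi\in C^1_c(\Omega)$. Then
\begin{equation}\label{comp}
\|\psi Dv\|\le\|\psi Dg\|+p\|gD\psi\| .
\end{equation}

{\rm(ii)} If supersolutions $v_i$ converge locally uniformly to $v$, then $v$ is a supersolution and $Dv_i\to Dv$ in $L^p_\loc(\mu)$.

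{\rm(iii)} Let $v^h$ be supersolutions indexed by a compact metric space, with $v^h(\xi)$ continuous in $(h,\xi)$. Then $\min_hv^h$ is a supersolution.
\end{Lem}

\begin{proof}
(i) Take $\phi=\psi^p(g-v)$ in \eqref{weak}, drop the right-hand side, and use H\"older's inequality.

(ii) By (i) with $g$ constant, $Dv_i$ is bounded in $L^p_\loc(\mu)$. So $v\in\W$ and $Dv_i\rightharpoonup Dv$. Fix $0\le\psi\in C^1_c$ and let $\eps_i=\max_{\supp\psi}|v_i-v|$. Testing the inequality for $v_i$ with $\psi(v-v_i+\eps_i)$ gives
\[
\int\psi|Dv_i|^pd\mu\le\int\psi|Dv_i|^{p-1}|Dv|\,d\mu+o(1).
\]
Thus $\limsup\int\psi|Dv_i|^pd\mu\le\int\psi|Dv|^pd\mu$. By uniform convexity the convergence is strong, and we can pass to the limit in \eqref{weak}.

(iii) Consider first two supersolutions $v_1,v_2$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\theta_\eps=\theta((v_2-v_1)/\eps)$. Test the inequality for $v_1$ with $\theta_\eps\phi$, that for $v_2$ with $(1-\theta_\eps)\phi$, and add. The term containing $\theta'$ is nonpositive, by the monotonicity of $\zeta\mapsto|\zeta|^{p-2}\zeta$. Dropping it and letting $\eps\to0$, we get \eqref{weak} for $\min\{v_1,v_2\}$. The general minimum is a locally uniform limit of finite minima, so (ii) applies.
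\end{proof}

For a compact set $K$ let $\mathcal J_K(v)=\frac1p\int_K|Dv|^pd\mu-\int_KF(v)\,d\nu$.

\begin{Lem}\label{var}
Let $v$ be a supersolution in $\Omega$, and let $0\le v_\eps\in\W(\Omega)$ coincide with $v$ outside a compact set $K\subset\Omega$. Suppose that, as $\eps\downarrow0$, $v_\eps\to v$ uniformly and $\int|v_\eps-v|\,d\nu=O(\eps)$. If $v_\eps\ge v$, or if $v$ is a solution, then
\[
\mathcal J_K(v_\eps)-\mathcal J_K(v)\ge-o(\eps).
\]
\end{Lem}

\begin{proof}
By convexity and \eqref{weak} with $\phi=v_\eps-v$,
\[
\frac1p\int_K\big(|Dv_\eps|^p-|Dv|^p\big)d\mu\ge\int v^q(v_\eps-v)\,d\nu .
\]
The right-hand side differs from $\int(F(v_\eps)-F(v))\,d\nu$ by at most $\sup|v_\eps^q-v^q|\int|v_\eps-v|\,d\nu=o(\eps)$.
\end{proof}

\section{Estimates away from the singular set}

Let $N=m+k$. Since $2\le N<Q$, assumption \eqref{sub} gives $0<\delta<s/N$. In this range we have the following two Euclidean Liouville theorems.
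\begin{itemize}
\item A nonnegative $C^1$ weak solution of $-\Delta_pv=v^q$ in $\R^N$ vanishes identically \cite{SZ}. (If $p\ge N$, every nonnegative $p$-superharmonic function is constant.)
\item A nonnegative weak solution of $\mathrm{div}(\lambda^{1-2s}\nabla v)=0$ in $\R^N\times(0,\infty)$, with $-\lambda^{1-2s}\partial_\lambda v=c\,v^q$ on $\{\lambda=0\}$ for some $c>0$, vanishes identically \cite{JLX}.
\end{itemize}

Let $\mathcal O=\{x\ne0\}$ in case (Q), and $\mathcal O=\{x\ne0,\ \lambda\ne0\}$ in case (F).

\begin{Prop}\label{off}
Every solution $u$ has the following properties.

{\rm(i)} $u\le C|X|^{-\gamma}$, and $E(\B_4\cap\{|X|\ge\eps\})\le C_\eps$ for every $\eps>0$.

{\rm(ii)} $u\in C^1(\mathcal O)$, and the restriction of $u$ to $\supp\nu=\R^N$ belongs to $W^{1,1}_\loc(\{x\neq0\})$.

{\rm(iii)} In case {\rm(F)}, $|\nabla_yu|\le C$ in $\Lambda=\{|x|<\frac12,\ \frac12<|\lambda|<3\}$.
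\end{Prop}

\begin{proof}
(i) We first prove that $u\le C$ on $\{|x|=1\}\cap\supp\nu$, by a blow-up argument as in \cite{PQS}. Suppose that $u_i(\xi_i)\to\infty$ for solutions $u_i$ and points $\xi_i$ of this set. Let $d_i(\xi)=\frac12-|\xi-\xi_i|$, and let $\bar\xi_i$ maximize $d_i^\gamma u_i$ over $\{d_i\ge0\}\cap\supp\nu$. Put
\[
\ell_i=u_i(\bar\xi_i)^{-1/\gamma},\qquad R_i=\frac{d_i(\bar\xi_i)}{2\ell_i},\qquad v_i(\xi)=\ell_i^\gamma u_i(\bar\xi_i+\ell_i\xi).
\]
Then $\ell_i\to0$, $R_i\to\infty$, $v_i(0)=1$, and $v_i\le2^\gamma$ on $B_{R_i}\cap\supp\nu$, where $B_R$ denotes a Euclidean ball. The function $v_i$ solves our equation with $|x|^\alpha$ replaced by $|\bar x_i+\ell_ix|^\alpha$. This coefficient lies between $2^{-\alpha}$ and $2^\alpha$ in $B_{R_i}$. Along a subsequence it converges in $C^1_\loc$ to a positive constant, which a dilation of $y$ turns into $1$.

In case (Q), the $C^{1,\beta}$ estimates of \cite{To} give a limit $v\ge0$ with $-\Delta_pv=v^q$ and $v(0)=1$. This contradicts \cite{SZ}.

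In case (F), the linear operator on the left-hand side is uniformly elliptic with respect to the weight $|\lambda|^{1-2s}$. So the weak Harnack inequality and the local maximum principle apply to it \cite{FKS,HKM}. For the homogeneous linear equation, $v_i$ is a supersolution and $(v_i-2^\gamma-1)_+$ is a subsolution in $B_{R_i}$. Since $v_i(0)=1$, these two estimates give $v_i\le C$ on each fixed ball, for large $i$. By \eqref{comp} and the compactness of the weighted Sobolev and trace embeddings, a subsequence converges in $L^2_\loc(\mu)$ and in $L^2_\loc(\nu)$ to an even weak solution $v$ of the Euclidean problem. Moreover, $\mathrm{div}(|\lambda|^{1-2s}\nabla|\lambda|^{2s})=4s\nu$, so $v_i+C|\lambda|^{2s}$ is a subsolution of the homogeneous equation. Therefore
\[
1\le C\Big(\frac1{\mu(B_r)}\int_{B_r}v_i^2\,d\mu\Big)^{1/2}+Cr^{2s}.
\]
Fixing $r$ small, we see that $v\not\equiv0$. This contradicts \cite{JLX}.

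By \eqref{scale} we now have $u\le C|x|^{-\gamma}$ on $\supp\nu$. In case (F), the argument that bounded $v_i$ also bounds $u$ in a fixed neighbourhood of $\{|x|=1,\lambda=0\}$. On compact subsets of $\{\lambda\ne0\}$ the equation is linear and homogeneous, and its coefficient matrix is comparable to $\mathrm{diag}(I,|x|^{2\alpha}I)$. The Harnack inequality of Franchi and Lanconelli \cite{FL} then gives $u\le C$ on all of $\{|X|=1\}$. So in both cases $u\le C|X|^{-\gamma}$, by scaling. The energy bound follows from \eqref{comp} with $g$ constant.

(ii) In case (Q) this follows from \cite{To}. In case (F), $u$ is smooth in $\mathcal O$. Near a point with $x\ne0$ and $\lambda=0$, let $w$ be a difference quotient of $u$ in $x$ or $y$. It is bounded in $L^2_\loc(\mu)$. It solves a linear equation whose right-hand side is $cw\,\nu+\mathrm{div}(|\lambda|^{1-2s}f)$, with $c$ locally bounded and $f$ bounded in $L^2_\loc(\mu)$. Test with $\psi^2w$, where $\psi$ is a cutoff, and use the trace inequality
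\[
\int(\psi w)^2d\nu\le\eps\|\nabla(\psi w)\|^2+C_\eps\|\psi w\|^2 .
\]
This bounds $w$ in $L^2_\loc(\nu)$, uniformly in the increment.

(iii) In $\{\lambda\ne0\}$, differences of $y$-translates of $u$ solve the same linear equation as $u$. Starting from (i), we apply the H\"older estimate of \cite{FL} finitely many times to fractional difference quotients in $y$, as in \cite[Section 5.3]{CC}. This gives the Lipschitz bound.
\end{proof}

\begin{Lem}\label{lower}
For every solution $u$ and every $\eps>0$,
\[
\int_{\B_4}u^p\,d\mu\le\eps E(\B_4)+C_\eps .
\]
\end{Lem}

\begin{proof}
In case (Q) this is Young's inequality. In case (F), for $0<\lambda<\tau<1$,
\[
u(x,\lambda,y)^2\le2u(x,\tau,y)^2+\frac{\tau^{2s}}{s}\int_0^\tau|\partial_\lambda u|^2\lambda^{1-2s}d\lambda .
\]
We integrate this, and its reflection in $\lambda$, over $\B_4\cap\{|x|<\tau,\ |\lambda|<\tau\}$. Since $u\le C\tau^{-\gamma}$ for $|X|\ge\tau$, we obtain $\int_{\B_4}u^2d\mu\le C\tau^2E(\B_4)+C\tau^{-2\gamma}$.
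\end{proof}

\section{Moving planes and the sign of the Hamiltonian}

Fix a smooth cutoff $\psi(X,y)=\eta(X)\chi(y)$ with support in $\B_2$. Here $0\le\eta,\chi\le1$, and $\eta$ and $\chi$ equal $1$ on the unit balls. Put $\varphi=\psi^p\in C^1_c$. Let
\[
b_j(v)=|Dv|^{p-2}|x|^{2\alpha}|\partial_{y_j}v|^2,
\]
with $b_j(v)=0$ where $Dv=0$. The localized Hamiltonian in the direction $y_j$ is
\[
H_j(v)=\int\varphi\Big(\frac1p|Dv|^p-b_j(v)\Big)d\mu-\int\varphi F(v)\,d\nu .
\]
This section is devoted to the following estimate.

\begin{Prop}\label{sign}
For every solution $u$, every $j\in\{1,\dots,k\}$ and every $\eps>0$,
\[
H_j(u)\ge-\eps E(\B_4)-C_\eps .
\]
\end{Prop}

Fix $u$ and $j$. We write $\xi=(w,c)$, where $c=y_j$ and $w$ collects the other variables. We denote by $D'$ the operator $D$ without its $y_j$-component. For $\tau\ge0$ define
\[
u_\tau(w,c)=Z^c(w,\tau)=\min_{|h|\le\tau}u(w,c+h).
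\]
Thus $Z^c(w,|y_j-c|)$ is the largest minorant of $u$ which is symmetric about the plane $\{y_j=c\}$ and nonincreasing away from it. When $D$, $b_j$ or \eqref{weak} is applied to $Z^c$, the variable $\tau$ plays the role of $y_j$.

\begin{Lem}\label{refl}
{\rm(i)} Each $u_\tau$ is a supersolution, and $\tau\mapsto Du_\tau$ is continuous from $[0,\infty)$ to $L^p_\loc(\mu)$.

{\rm(ii)} Each $Z^c$ is a supersolution in $\{\tau>0\}$, nonincreasing in $\tau$.

{\rm(iii)} $|\partial_\tau Z^c(w,\tau)|=|\partial_cu_\tau(w,c)|$ for almost every $(w,c,\tau)$.
\end{Lem}

\begin{proof}
Translates of $u$ in $y_j$ are solutions, so (i) follows from Lemma \ref{super}.

For (ii), fix $a>0$. If $a<\tau<2a$, the interval $[-\tau,\tau]$ is the union of $[\tau-2a,\tau]$ and $[-\tau,-\tau+2a]$. Hence
\[
Z^c(w,\tau)=\min_{0\le h\le2a}\min\big\{u(w,c-h+\tau),\ u(w,c+h-\tau)\big\}.
\]
As functions of $(w,\tau)$, the two entries are a translate and a reflection of $u$, so both are solutions. By Lemma \ref{super}(iii), $Z^c$ is a supersolution in $\{a<\tau<2a\}$. These slabs cover $\{\tau>0\}$, and \eqref{weak} is a local property. Monotonicity is clear.

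For (iii), Proposition \ref{off}(ii) shows that $u_\tau(w,c)$ is locally Lipschitz in $(w,c,\tau)$ on $\mathcal O\times(0,\infty)$. Consider a point of differentiability, and let $h$ realize the minimum there. If $|h|<\tau$, the function has a local maximum in $(c,\tau)$ at this point, so both derivatives vanish. If $h=\pm\tau$, it has a local maximum along the line on which $c\pm\tau$ is constant, so the two derivatives agree up to sign.
\end{proof}

Set
\[
L=\|u\|_{L^p(\B_4,\mu)},\qquad M=1+L+\|Du\|_{L^p(\B_4,\mu)} .
\]
Since $u_\tau\le u$, inequality \eqref{comp} with $g=u$ and a cutoff between $\B_3$ and $\B_4$ gives
\begin{equation}\label{M}
\|Du_\tau\|_{L^p(\B_3,\mu)}\le CM\qquad\mbox{for all }\tau\ge0 .
\end{equation}
The next lemma says that the Hamiltonian is almost nonincreasing in $\tau$.

\begin{Lem}\label{mono}
$H_j(u_\tau)\le H_j(u)+C\tau M^p$ for all $\tau\ge0$.
\end{Lem}

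\begin{proof}
Let $\omega(X)=|x|^\alpha+\mathbf 1_{\{1\le|X|\le2\}}$, so that $|D\varphi|\le C\omega$. Fix $c$ and write $Z=Z^c$. We claim that
\begin{equation}\label{omega}
\omega\,|\partial_\tau Z|\le C(1+|DZ|).
\end{equation}
This is clear except where $1\le|X|\le2$ and $|x|<\frac12$. Such points exist only in case (F), and they lie in $\Lambda$. There $Z$ is Lipschitz in $\tau$ with constant $C$, by Proposition \ref{off}(iii).

Take $0\le\theta\in C_c^\infty((0,\infty))$ and set $\zeta(w,\tau)=\varphi(w,c)\theta(\tau)$. For small $\eps>0$ the map $\Phi_\eps(w,\tau)=(w,\tau-\eps\zeta(w,\tau))$ is a $C^1$ diffeomorphism of $\{\tau>0\}$. By monotonicity, $Z_\eps:=Z\circ\Phi_\eps\ge Z$. On $\{|X|<1\}$ the function $\zeta$ does not depend on $X$, and near the other points of $\supp\zeta$ the full Euclidean gradient of $Z$ is in $L^p(\mu)$. So the chain rule applies, $Z_\eps\in\W$, and
\[
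DZ_\eps=(DZ)\circ\Phi_\eps-\eps\,(\partial_\tau Z\circ\Phi_\eps)\,D\zeta .
\]

We change variables by $\Phi_\eps$, whose Jacobian with respect to both $\mu$ and $\nu$ is $1-\eps\partial_\tau\zeta$. This shows that $\int(Z_\eps-Z)\,d\nu=O(\eps)$. Together with \eqref{omega} and dominated convergence, it also allows us to differentiate $\mathcal J_{\supp\zeta}(Z_\eps)$ at $\eps=0$. By Lemma \ref{var} the derivative is nonnegative:
\[
\int\Big(\frac1p|DZ|^p\partial_\tau\zeta-\partial_\tau Z\,|DZ|^{p-2}DZ\cdot D\zeta\Big)d\mu-\int F(Z)\,\partial_\tau\zeta\,d\nu\ge0 .
\]
Separating the $\tau$-component of $D\zeta$, we get
\begin{multline*}
\int\varphi(w,c)\,\theta'\Big(\frac1p|DZ|^p-b_j(Z)\Big)d\mu-\int\varphi(w,c)\,\theta'F(Z)\,d\nu\\
\ge-\int\theta\,|\partial_\tau Z|\,|DZ|^{p-1}|D'\varphi(w,c)|\,d\mu .
\end{multline*}

We now integrate over the position $c$ of the plane. By Lemma \ref{refl}(iii), we have $|DZ^c|=|Du_\tau|$ and $b_j(Z^c)=b_j(u_\tau)$ for almost every $(w,c,\tau)$. Using Fubini's theorem, \eqref{omega} and \eqref{M}, we find
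\[
\int_0^\infty\theta'(\tau)H_j(u_\tau)\,d\tau\ge-CM^p\int_0^\infty\theta(\tau)\,d\tau .
\]
Thus $\frac{d}{d\tau}H_j(u_\tau)\le CM^p$ in the sense of distributions. By Lemma \ref{refl}(i), $H_j(u_\tau)$ is continuous on $[0,\infty)$, and the conclusion follows.
\end{proof}

It remains to find a small $\tau$ for which $u_\tau$ has little energy in the direction $y_j$.

\begin{Lem}\label{flat}
For every integer $K\ge1$ there exists $\tau\in[0,1/K]$ such that
\[
\int\varphi\,b_j(u_\tau)\,d\mu\le CM^{p-1}\Big(\frac MK+K^2L\Big).
\]
\end{Lem}

\begin{proof}
Let $h=K^{-2}$. For $i=0,\dots,K$ put
\[
v_i=u_{ih},\qquad n_i=\|\psi Dv_i\|,\qquad n_i'=\|\psi D'v_i\|\le n_i .
\]
If $0\le t\le h$, then $v_i(w,c+t)\ge v_{i+1}(w,c)$, because the second minimum is taken over a larger interval. Hence
\[
g_i(w,c):=\frac1h\int_0^hv_i(w,c+t)\,dt\ \ge\ v_{i+1}(w,c).
\]

Translates of $\B_2$ by at most $1$ in $y_j$ lie in $\B_3$, and $|\psi(w,c-t)-\psi(w,c)|\le Ch$. So Minkowski's inequality and \eqref{M} give
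\[
\|\psi D'g_i\|\le n_i'+ChM .
\]
Also $\partial_cg_i=(v_i(w,c+h)-v_i(w,c))/h$ and $0\le v_i\le u$, so
\[
\big\|\psi|x|^\alpha\partial_cg_i\big\|+p\|g_iD\psi\|\le CL/h .
\]
Applying \eqref{comp} to $v_{i+1}\le g_i$, we obtain
\[
n_{i+1}\le n_i'+ChM+CL/h .
\]

Summing over $i$ yields $\sum_{i=0}^{K-1}(n_i-n_i')\le n_0+CK(hM+L/h)$. Since $n_0\le M$, there is an index $i<K$ with
\[
n_i-n_i'\le C\Big(\frac MK+K^2L\Big).
\]
For $0\le t\le1$ we have $1-t\le2(1-t^{1/2})\le2(1-t^{p/2})$. With $t=|D'v_i|^2/|Dv_i|^2$ this gives $b_j(v_i)\le2(|Dv_i|^p-|D'v_i|^p)$. Therefore
\[
\int\varphi\,b_j(v_i)\,d\mu\le2\big(n_i^p-(n_i')^p\big)\le2p\,n_i^{p-1}(n_i-n_i').
\]
By \eqref{M}, the lemma holds with $\tau=ih$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
Let $\tau$ be given by Lemma \ref{flat}. Testing \eqref{weak} for $u_\tau$ with $\varphi u_\tau$ gives
\[
\int\varphi u_\tau^{q+1}d\nu\le\int\varphi|Du_\tau|^pd\mu+CM^{p-1}L .
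\]
Since $q+1>p$, it follows that $H_j(u_\tau)\ge-\int\varphi\,b_j(u_\tau)\,d\mu-CM^{p-1}L$. By Lemmas \ref{mono} and \ref{flat} and Young's inequality,
\[
H_j(u)\ge-\frac CKM^p-CK^2M^{p-1}L\ge-\frac CKM^p-CK^{3p}L^p .
\]
Lemma \ref{lower} gives $M^p\le C(E(\B_4)+1)$. We first choose $K$ large in terms of $\eps$. Then we apply Lemma \ref{lower}, with a sufficiently small parameter, to the last term.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}}

For a solution $u$ we set
\[
\mathcal D=\int\varphi|Du|^pd\mu,\qquad
\mathcal P=\int\varphi u^{q+1}d\nu,\qquad
\mathcal Y=\sum_{j=1}^k\int\varphi\,b_j(u)\,d\mu,
\]
and $\mathcal G=\mathcal D/p-\mathcal P/(q+1)$. The last ingredient is a Pohozaev identity in the variable $X$ alone.

\begin{Lem}\label{poh}
For every solution $u$ and every $\eps>0$,
\[
|s\mathcal D-(1+\alpha)\mathcal Y-m\mathcal G|\le\eps E(\B_4)+C_\eps .
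\]
\end{Lem}

\begin{proof}
Let $\zeta\in C^1_c(\{X\ne0\})$. For small $|t|$ put $\Psi_t(X,y)=((1+t\zeta)X,y)$ and $u^t=u\circ\Psi_t$. Then
\begin{multline*}
Du^t=\Big((1+t\zeta)\,(\nabla_Xu)\circ\Psi_t,\ (1+t\zeta)^{-\alpha}(|x|^\alpha\nabla_yu)\circ\Psi_t\Big)\\
+t\,\big(X\cdot(\nabla_Xu)\circ\Psi_t\big)D\zeta .
\end{multline*}
By Proposition \ref{off}(ii), $\int|u^t-u|\,d\nu=O(|t|)$. The Jacobian of $\Psi_t$ is $1+t(d\,\zeta+X\cdot\nabla_X\zeta)+O(t^2)$, where $d=m+p(1-s)$ for the measure $\mu$ and $d=m$ for the measure $\nu$.

We change variables and differentiate $\mathcal J_{\supp\zeta}(u^t)$ at $t=0$. Lemma \ref{var}, used with both signs of $t$, shows that the derivative vanishes. This reads
\begin{multline*}
\int\zeta\Big(\big(s-\tfrac mp\big)|Du|^p-(1+\alpha)\sum_jb_j(u)\Big)d\mu+m\int\zeta F(u)\,d\nu\\
=\int\Big(\tfrac1p|Du|^p\,X\cdot\nabla_X\zeta-(X\cdot\nabla_Xu)|Du|^{p-2}Du\cdot D\zeta\Big)d\mu\\
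-\int F(u)\,X\cdot\nabla_X\zeta\,d\nu .
\end{multline*}
The absolute value of the right-hand side is at most $2\int|X||D\zeta|\,dE$.

Take $\zeta=(1-\eta(X/r))\varphi$ and let $r\to0$. The additional cutoff contributes at most $CE(\B_2\cap\{|X|\le2r\})$, which tends to $0$. Hence
\begin{align*}
|s\mathcal D-(1+\alpha)\mathcal Y-m\mathcal G|&\le C\int_{\B_2}|X|\,dE\\
&\le C\eps E(\B_4)+CE(\B_4\cap\{|X|\ge\eps\}).
\end{align*}
We conclude by Proposition \ref{off}(i), after renaming $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $A\preceq A'$ if for every $\eps>0$ we have $A\le A'+\eps E(\B_4)+C_\eps$. Summing Proposition \ref{sign} over $j$ gives $\mathcal Y\preceq k\mathcal G$. By Lemma \ref{poh},
\[
s\mathcal D\preceq(1+\alpha)\mathcal Y+m\mathcal G\preceq Q\mathcal G .
\]
Testing the equation with $\varphi u$ gives $|\mathcal D-\mathcal P|\le CM^{p-1}L$. So $|\mathcal D-\mathcal P|\preceq0$, by Young's inequality and Lemma \ref{lower}. Hence $\mathcal G\preceq\delta\mathcal D$ and $(s-Q\delta)\mathcal D\preceq0$. By \eqref{sub} we have $s-Q\delta>0$. Since $E(\B_1)\le\mathcal D+\mathcal P$, every solution therefore satisfies
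\begin{equation}\label{key}
E(\B_1)\le\eps E(\B_4)+C_\eps\qquad\mbox{for all }\eps>0 .
\end{equation}

We absorb the first term on the right by the covering argument of Simon \cite{Si}. Fix $R>0$ and let
\[
S=\sup\big\{r^\sigma E(\B_r(\bar y)):\ \B_{2r}(\bar y)\subset\B_R\big\}.
\]
This number is finite, because $\sigma>0$ and $E(\B_R)<\infty$.

Let $\B_{2r}(\bar y)\subset\B_R$. By Proposition \ref{off}(i) and \eqref{scale}, the part of $\B_r(\bar y)$ where $|X|\ge r/8$ has energy at most $Cr^{-\sigma}$. The remaining part is covered by $N_0=N_0(k,\alpha)$ boxes $\B_{r/8}(y^i)$ with $|y^i-\bar y|<r^{1+\alpha}$. For each of them $\B_r(y^i)\subset\B_{2r}(\bar y)\subset\B_R$. So \eqref{key} and \eqref{scale} give
\[
(r/8)^\sigma E(\B_{r/8}(y^i))\le\eps(r/8)^\sigma E(\B_{r/2}(y^i))+C_\eps\le\eps S+C_\eps .
\]
It follows that $S\le C+8^\sigma N_0(\eps S+C_\eps)$. Choosing $\eps$ small, we get $S\le C$, with $C$ independent of $R$. In particular $E(\B_{R/2})\le CR^{-\sigma}$. Letting $R\to\infty$ we obtain $E=0$, and so $u\equiv0$.
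\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
This is case (Q) of Theorem \ref{general}, since the assumptions on $q$ are exactly \eqref{sub} with $s=1$.
\end{proof}

For the Heisenberg group we take $m=2n$, $k=1$, $\alpha=1$, $x=z$ and $y=t/2$. Then $\nabla_\bH=\nabla_x+Jx\,\partial_y$ and $Q=2n+2$.

\begin{proof}[Proof of Theorem \ref{main2}]
A circular function $v\in W^{1,p}_\loc$ satisfies $Jx\cdot\nabla_xv=0$. So for two such functions
\begin{equation}\label{circ}
\nabla_\bH v\cdot\nabla_\bH v'=Dv\cdot Dv' .
\end{equation}
The mollifications of $u$ in $y$ are circular and belong to $W^{1,p}_\loc$. Their horizontal gradients converge to $\nabla_\bH u$ in $L^p_\loc$. Applying \eqref{circ} to their differences, we see that $u\in\W$ and that \eqref{circ} holds for $u$ as well.

Thus equality holds in \eqref{weak}, case (Q), for $v=u$ and every circular test function $\phi$. Since $u$ is circular, neither side of \eqref{weak} changes when $\phi(x,y)$ is replaced by $\phi(e^{i\theta}x,y)$. Averaging over $\theta$, we obtain equality for every test function. Theorem \ref{general} gives $u\equiv0$.
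\end{proof}

\begin{Rem}
On a group of Heisenberg type the horizontal gradient can be written as $\nabla_x+\sum_jJ_jx\,\partial_{y_j}$, where $x,J_1x,\dots,J_kx$ are orthogonal and of equal length. The same proof, with an average over $O(m)$, gives Theorem \ref{main2} on every such group for solutions of the form $u(|x|,y)$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the Caffarelli--Silvestre extension \cite{CS} in the form given in \cite{ST,FF}:
\[
U(\cdot,\lambda)=\frac{\lambda^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\lambda^2/4\tau}\,e^{\tau\Delta_\bH}u\,\frac{d\tau}{\tau^{1+s}},\qquad\lambda>0 .
\]
Since $u\in C^2$ satisfies \eqref{tail}, the Gaussian bounds for the heat kernel give two facts on each compact set. First, $|e^{\tau\Delta_\bH}u-u|=O(\tau)$ for $\tau\le1$. Second, $\int_1^\infty e^{\tau\Delta_\bH}u\,\tau^{-1-s}d\tau$ converges uniformly. Hence $U$ is nonnegative and continuous up to $\lambda=0$, with $U(\cdot,0)=u$. For $\lambda>0$ it is a smooth solution of
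\begin{equation}\label{ext}
\partial_\lambda(\lambda^{1-2s}\partial_\lambda U)+\lambda^{1-2s}\Delta_\bH U=0 .
\end{equation}
Moreover,
\[
-\lambda^{1-2s}\partial_\lambda U=\frac1{4^s\Gamma(s)}\int_0^\infty\Big(2s-\frac{\lambda^2}{2\tau}\Big)e^{-\lambda^2/4\tau}\big(u-e^{\tau\Delta_\bH}u\big)\frac{d\tau}{\tau^{1+s}} .
\]
As $\lambda\to0$ this converges locally uniformly to $c_s(-\Delta_\bH)^su=c_su^q$, where $c_s=2\Gamma(1-s)/(4^s\Gamma(s))$.

The heat semigroup commutes with the rotations $z\mapsto e^{i\theta}z$. So $U(\cdot,\lambda)$ is circular, and $\Delta_\bH U=\Delta_xU+|x|^2\partial_y^2U$. Multiply \eqref{ext} by $\phi^2U$, with $\phi\in C_c^\infty$, and integrate over $\{\lambda>r\}$. The boundary term stays bounded as $r\to0$. Therefore the even extension of $U$ belongs to $\W$. Multiplying instead by $\phi$ and letting $r\to0$, we get
\[
\int DU\cdot D\phi\,d\mu=2c_s\int U^q\phi\,d\nu .
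\]
Thus $(2c_s)^{1/(q-1)}U$ is a solution in case (F). The condition $1<q<\frac{Q+2s}{Q-2s}$ is \eqref{sub} with $p=2$. Theorem \ref{general} gives $U\equiv0$, and hence $u\equiv0$.
\end{proof}

\end{document}
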